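\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,slashed}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\slashed{D}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\dv}{\dd\mathrm{vol}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oct}{\mathcal{O}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title[Super-Liouville equations on the sphere]{Sharp existence threshold and global branches for super-Liouville equations on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the super-Liouville equations on $\sph^2$ with coupling constant $\rho>0$ have a non-trivial solution if and only if $\rho>2$. From each Dirac eigenvalue $m\ge2$ there issue $m$ distinct branches, each covering the whole half-line $\rho>m$. For every $\rho>3$ there are also solutions with no axis of symmetry. The number of solutions of either kind grows at least quadratically in $\rho$. The proofs use an integral identity, a shooting argument and a dual variational principle.
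\end{abstract}

\maketitle

\section{Introduction}

Super-Liouville theory couples the conformal factor of a surface to a spinor field. It originates in Polyakov's treatment of the fermionic string \cite{Po}. Without the spinor one is left with the equation for the Gaussian curvature of a conformal metric. On the sphere that equation is governed by the non-compact M\"obius group, which is responsible for the obstruction of Kazdan and Warner \cite{KW}. Its effect can be controlled by imposing symmetries, as Moser did \cite{Mo}, or by fixing the center of mass \cite{Au,CY}.

The analysis of the coupled system was started by Jost, Wang and Zhou \cite{JWZ}, and its blow-up theory was developed further in \cite{JWZZ}. Jevnikar, Malchiodi and Wu found min-max solutions on surfaces of genus larger than one \cite{JMW1}; see \cite{HWZ} for surfaces with boundary. In \cite{JMW2} they considered the system
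\begin{equation}\label{EL}\tag{EL}
\begin{cases}
-\Delta u=e^{2u}-1+\rho e^u|\psi|^2,\\[1mm]
\D\psi=\rho e^u\psi
\end{cases}
\end{equation}
on the round sphere $(\sph^2,g_0)$. Here $\rho>0$, $u$ is a real function, $\psi$ is a section of the spinor bundle $S$ and $\D$ is the Dirac operator. Weak solutions in $H^1(\sph^2)\times H^{\frac12}(S)$ are smooth \cite{JWZ,JMW1}.

The system is solved by $(0,0)$ and, when $\rho>1$, by
\begin{equation}\label{eq:Killing}
u=-\ln\rho,\qquad \psi=\frac{\sqrt{\rho^2-1}}{\rho}\,\varphi_1,\qquad\text{where }\D\varphi_1=\varphi_1,\quad|\varphi_1|\equiv1 .
\end{equation}
As in \cite{JMW2}, a solution is \emph{non-trivial} if $u$ is not in the M\"obius orbit of a constant. Equivalently, the metric $g_u=e^{2u}g_0$ has non-constant curvature. We call two solutions \emph{geometrically distinct} if their metrics $g_u$ are not isometric. In particular, such solutions are not related by M\"obius maps, by reflections or by the quaternionic structure of $S$.

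The main theorem of \cite{JMW2} states that every eigenvalue of $\D$ larger than one, that is every integer $m\ge2$, is a bifurcation point: non-trivial solutions exist along some sequence $\rho_l\to m$. It is also shown there, by means of B\"ar's inequality \cite{Ba}, that $\psi\equiv0$ if $\rho\le1$. More recently Han and Zhou \cite{HZ} obtained a priori estimates, compactness results and least-energy solutions for the system with variable coefficients. For \eqref{EL} they proved that the least-energy solutions with $\psi\not\equiv0$ are the M\"obius images of \eqref{eq:Killing}, which are trivial in the above terminology. These results do not decide, for a given $\rho>1$, whether a non-trivial solution exists. Our first theorem decides this for every $\rho$.

\begin{thm}\label{thm:main}
Let $\rho>0$. System \eqref{EL} has a non-trivial solution if and only if $\rho>2$. More precisely:
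\begin{enumerate}
\item If $\rho\le2$, every solution is a M\"obius image of $(0,0)$ or, when $\rho>1$, of a pair \eqref{eq:Killing}.
\item If $N\ge2$ is an integer and $\rho>N$, there are at least $\frac12(N-1)(N+2)$ geometrically distinct non-trivial solutions for which $u$ is axially symmetric.
\item If $N\ge3$ is an integer and $\rho>N$, there are in addition at least $\frac1{12}(N-2)(N+3)$ geometrically distinct non-trivial solutions for which the group of orientation-preserving isometries of $g_u$ is exactly the rotation group of the cube.
\end{enumerate}
\end{thm}

The solutions in (2) lie on global branches. This is the content of the next theorem, which contains the result of \cite{JMW2} and also gives the direction of bifurcation.

\begin{thm}\label{thm:branches}
For every integer $m\ge2$ and every $k\in\{\frac12,\frac32,\dots,m-\frac12\}$ there is a connected set
$\mathcal C_{m,k}\subset C^\infty(\sph^2)\times C^\infty(S)\times\R$
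of solutions $(u,\psi;\rho)$ of \eqref{EL}, with $u$ axially symmetric, such that:
\begin{enumerate}
\item $\mathcal C_{m,k}$ contains $(0,0;m)$. All its other elements are non-trivial, and their parameters $\rho$ fill exactly the interval $(m,\infty)$.
\item Non-trivial solutions with the same $\rho$ which belong to sets with different labels $(m,k)$ are geometrically distinct.
\end{enumerate}
Moreover, there is $\delta_m>0$ such that \eqref{EL} has no solution, symmetric or not, with $\psi\not\equiv0$, $\|u\|_{H^1}<\delta_m$ and $m-\frac12\le\rho\le m$.
\end{thm}

By uniformization and conformal covariance (see \cite[Section 3]{JMW2}), the results carry over to any smooth background metric on $\sph^2$. The threshold $\rho=2$ is optimal, but we do not claim that the numbers of solutions are.

The proofs are independent of the Nehari manifold and the critical groups used in \cite{JMW2}. In the metric $g_u$ the system says that the curvature is $K=1+\rho|\phi|^2$, where $\phi$ is an eigenspinor with eigenvalue $\rho$. We study it with the chain of Cauchy--Riemann operators on the powers of the half-spinor bundle. Such chains were used by Lin, Wang and Xu \cite{LWX} for the Laplacian, and by Qiu, Shi and Wu \cite{QSW} for the Dirac operator, to compare the spectrum of a sphere with $K\ge1$ with the round spectrum. Lemma \ref{lem:comparison} below is their argument, and it yields the direction of the branches. For $\rho\le2$, however, it only shows that $\phi$ is a first eigenspinor. The new point is that the coupling gives a sign to the term containing $\nabla K$ in the Bochner formula for the twistor derivative of $\phi$. The resulting identity \eqref{eq:identity} forces $K$ to be constant.

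For the branches we separate variables. This reduction of the Dirac equation is classical (see \cite{Ta,BF}), and shooting was used for excited states of nonlinear Dirac equations in \cite{BCDM}. Here a reflection symmetry reduces the coupled problem to one scalar equation in two parameters. Finally, the solutions in Theorem \ref{thm:main}(3) are critical points of a truncated functional which is bounded from below. We remove the strong indefiniteness by inverting $\D$, in the spirit of \cite{Am,Is}, and we gain compactness from symmetry, following Moser's idea.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:conformal} rewrites the system in the metric $g_u$. The integral identity is proved in Section \ref{sec:identity}, and the direction of bifurcation is found in Section \ref{sec:local}. Sections \ref{sec:axial} and \ref{sec:oct} contain the two constructions and end with the proofs of the theorems. A dimension count is left to the appendix.

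\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Gi} for spin geometry, and work with the following explicit model. Let $L$ be the square root of the holomorphic tangent bundle of $\sph^2=\C\cup\{\infty\}$. Let $g$ be a smooth conformal metric, written as $g=e^{2w}|\dd z|^2$ in a local holomorphic coordinate $z$. Its curvature is $K=-4e^{-2w}w_{z\bar z}$. We represent a section of $L^j$, $j\in\mathbb Z$, by its coefficient $\eta$ in the unitary frame $(e^{-w}\p_z)^{j/2}$. If $z=z(\zeta)$, the coefficient for $z$ is $(z'/|z'|)^{j/2}$ times the coefficient for $\zeta$. This rule does not involve $w$, so we regard $L^j$ as a Hermitian bundle independent of $g$. Conjugation maps $L^j$ to $L^{-j}$.

For $\eta\in\Gamma(L^j)$ set
\begin{equation}\label{eq:P}
P\eta=2e^{-w}\Big(\p_{\bar z}-\frac j2w_{\bar z}\Big)\eta\in\Gamma(L^{j+2}),\qquad
P^*\eta=-2e^{-w}\Big(\p_{z}+\frac j2w_{z}\Big)\eta\in\Gamma(L^{j-2}).
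\end{equation}
These are the Cauchy--Riemann operators of the bundles $L^j$ and their formal adjoints with respect to $\dv_g$, also known as the raising and lowering operators of \cite{NP}. Both obey the Leibniz rule. Moreover $\overline{P\eta}=-P^*\bar\eta$, and $|Ph|=|\nabla h|_g$ for a real function $h$. From \eqref{eq:P},
\[
PP^*\eta=-4e^{-2w}\Big(\p_{\bar z}-\frac j2w_{\bar z}\Big)\Big(\p_{z}+\frac j2w_{z}\Big)\eta,
\]
and $P^*P\eta$ is the same expression with the two brackets exchanged. Hence
\begin{equation}\label{eq:comm}
PP^*=P^*P+jK\qquad\text{on }\Gamma(L^j).
\end{equation}
For $j\ge0$ the kernel of $P$ on $\Gamma(L^j)$ consists of the sections $e^{jw/2}p(z)$, where $z$ is the stereographic coordinate and $p$ is a polynomial of degree at most $j$.

The spinor bundle is $S=L\oplus L^{-1}$, and $\langle\cdot,\cdot\rangle$ denotes the real part of its Hermitian product. The Dirac operator of $g$ is
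\begin{equation}\label{eq:Dirac}
\D_g(\alpha,\beta)=(P\beta,P^*\alpha)=2e^{-\frac32w}\big(\p_{\bar z}(e^{\frac w2}\beta),\,-\p_z(e^{\frac w2}\alpha)\big),
\end{equation}
and $\D=\D_{g_0}$. To a spinor $\phi=(\alpha,\beta)$ we associate the row vector $\sigma=(\sigma_1,\sigma_2)=(\alpha,\bar\beta)$ of sections of $L$, and we put $\sigma^\sharp=(\bar\sigma_2,-\bar\sigma_1)$. The row vector of $\D_g\phi$ is then $P\sigma^\sharp$. For $q\in\SU(2)$ let $\phi q$ be the spinor with row vector $\sigma q$. Since $(\sigma q)^\sharp=\sigma^\sharp q$, this real-linear action commutes with $\D_g$. It is the quaternionic structure of $S$, and it is free and transitive on the unit sphere of each fiber.

We shall also use the cylindrical coordinate $\zeta=\ln z=t+i\theta$, in which $g_0=(\cosh t)^{-2}|\dd\zeta|^2$. Let $k\in\frac12+\mathbb Z$. A spinor, or a section of $L^j$ with $j$ odd, has \emph{weight} $k$ if its coefficients for $\zeta$ are functions of $t$ times $e^{-ik\theta}$. Suppose that $g$ is axially symmetric, by which we mean independent of $\theta$. Then $P$, $P^*$ and $\D_g$ preserve weights. For odd $j\ge1$, the kernel of $P$ on $\Gamma(L^j)$ contains one complex line of weight $k$ if $2|k|\le j$, and none otherwise.

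The action of $\SU(2)$ on $\sph^2$ by rotations lifts to $L$, and so to spinors. We write it as $\psi\mapsto\gamma_*\psi$. It commutes with $\D$ and with the maps $\psi\mapsto\psi q$. The spectrum of $\D$ is $\mathbb Z\setminus\{0\}$. For $m\ge1$ the eigenspace $E_m$ is the irreducible representation of $\SU(2)$ of complex dimension $2m$, and it contains exactly one complex line of each weight $k$ with $|k|\le m-\frac12$; see \cite{CH}. Multiplicities are counted over $\C$ unless stated otherwise.

Finally, for $u\in H^1(\sph^2)$ consider the self-adjoint operator
\[
\G_u=e^{\frac u2}\D^{-1}e^{\frac u2}\qquad\text{on }L^2(S).
\]
By the Moser--Trudinger inequality, for every $p<\infty$ the map $u\mapsto e^{u/2}$ from $H^1$ to $L^p$ is smooth and takes weakly convergent sequences to strongly convergent ones. Multiplication by $e^{u/2}$ maps $L^2$ to $L^{3/2}$ and $L^5$ to $L^4$. The operator $\D^{-1}$ maps $L^{3/2}$ to $W^{1,3/2}$, which embeds compactly in $L^5$. This proves the following.

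\begin{lemma}\label{lem:G}
The map $u\mapsto\G_u$ is smooth from $H^1(\sph^2)$ to the space of compact operators $L^2(S)\to L^4(S)$. If $u_l\rightharpoonup u$ weakly, then $\G_{u_l}\to\G_u$ in the norm of that space.
\end{lemma}

\section{Conformal symmetry and trivial solutions}\label{sec:conformal}

Formula \eqref{eq:Dirac} gives $\D_{g_u}(e^{-u/2}\psi)=e^{-3u/2}\D\psi$. In particular, for smooth $u$ the eigenvalues of $\G_u$ are the reciprocals of those of $\D_{g_u}$. The curvature of $g_u$ is $K=e^{-2u}(1-\Delta u)$. Thus, with $g=g_u$ and $\phi=e^{-u/2}\psi$, system \eqref{EL} is equivalent to
\begin{equation}\label{eq:geom}
K=1+\rho|\phi|^2,\qquad \D_g\phi=\rho\phi .
\end{equation}
M\"obius maps act on solutions by pulling back the pair $(g,\phi)$. If $\psi\not\equiv0$, unique continuation for eigenspinors shows that $K>1$ on a dense set.

In this section and the next, $(u,\psi)$ is a solution, the operators $P,P^*$ are those of $g=g_u$, and $\sigma$ is the row vector of $\phi$. The Dirac equation and its conjugate read
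\begin{equation}\label{eq:sigma}
P\sigma^\sharp=\rho\sigma,\qquad P^*\sigma=\rho\sigma^\sharp .
\end{equation}
Define
\[
f=|\sigma|^2,\qquad \tau=P\sigma\in\Gamma(L^3)^2,\qquad Q=\sigma_1\tau_2-\sigma_2\tau_1\in\Gamma(L^4).
\]
Up to normalization, $\tau$ is the twistor derivative of $\phi$, and $Q$ is the Hopf differential of the surface given by the spinorial Weierstrass representation \cite{Ta}.

\begin{lemma}\label{lem:formulas}
We have
\begin{gather}
P^*\tau=(\rho^2-K)\sigma,\qquad Pf=\bar\sigma_1\tau_1+\bar\sigma_2\tau_2,\label{eq:tau}\\
P^*Q=PK,\qquad f\tau=(Pf)\sigma-Q\sigma^\sharp.\label{eq:Q}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:comm} and \eqref{eq:sigma}, $P^*P\sigma=PP^*\sigma-K\sigma=(\rho^2-K)\sigma$. Next, \eqref{eq:sigma} gives $P\bar\sigma_1=-\rho\sigma_2$ and $P\bar\sigma_2=\rho\sigma_1$. Hence $\sigma_1P\bar\sigma_1+\sigma_2P\bar\sigma_2=0$, and the formula for $Pf$ follows. Since $P^*\tau$ is a multiple of $\sigma$,
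\[
P^*Q=(P^*\sigma_1)\tau_2-(P^*\sigma_2)\tau_1=\rho(\bar\sigma_2\tau_2+\bar\sigma_1\tau_1)=\rho Pf=PK.
\]
The last formula is obtained by inserting the expressions for $Pf$ and $Q$ in its right-hand side.
\end{proof}

By \eqref{eq:comm}, $\|P^*\eta\|^2_{L^2}\ge4\|\eta\|_{L^2}^2$ for $\eta\in\Gamma(L^4)$. So $Q$ is determined by the metric, through the first equation in \eqref{eq:Q}. This has two consequences.

\begin{lemma}\label{lem:trivial}
Suppose that $K$ is constant. Then either $(u,\psi)$ is a M\"obius image of $(0,0)$, or $K=\rho^2>1$ and $(u,\psi)$ is a M\"obius image of a pair \eqref{eq:Killing}.
\end{lemma}

\begin{proof}
After a M\"obius transformation $u$ is constant. If $\psi\equiv0$, then $K=1$ and $u=0$. Otherwise $f$ is a positive constant, and \eqref{eq:Q} gives first $Q=0$ and then $\tau=0$. By \eqref{eq:tau}, $K=\rho^2$. Therefore $u=-\ln\rho$, $\D\psi=\psi$ and $|\psi|^2=e^uf=1-\rho^{-2}$.
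\end{proof}

The second consequence is a spinorial form of the fact that an immersed sphere in $\R^3$ is determined by its metric and mean curvature; compare \cite{LT}. We need it to count solutions.

\begin{lemma}\label{lem:unique}
If $(u,\psi)$ and $(u,\psi')$ solve \eqref{EL} with the same $\rho$, then $\psi'=\psi q$ for some $q\in\SU(2)$.
\end{lemma}

\begin{proof}
All solutions with the given $u$ and $\rho$ have the same $f=(K-1)/\rho$ and the same $Q$. We may assume that $f(x_0)>0$ at some point $x_0$. After replacing $\psi$ by a suitable $\psi q$, the difference $\eta=\sigma-\sigma'$ vanishes at $x_0$. Near $x_0$, equations \eqref{eq:sigma} and \eqref{eq:Q} give
\[
P^*\eta=\rho\eta^\sharp,\qquad P\eta=f^{-1}\big((Pf)\eta-Q\eta^\sharp\big).
\]
So $|\dd\eta|\le C|\eta|$ in a small coordinate disc, and $\eta=0$ there by Gronwall's inequality. By unique continuation $\psi=\psi'$ everywhere.
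\end{proof}

\section{An integral identity}\label{sec:identity}

The next lemma is the source of the threshold $\rho=2$. It requires no assumption on the symmetry or the energy of the solution.

\begin{lemma}\label{lem:identity}
Every solution of \eqref{EL} satisfies
\begin{equation}\label{eq:identity}
\int_{\sph^2}\Big(|P\tau|^2+(4K-\rho^2)|\tau|^2+\frac1\rho|\nabla K|_g^2\Big)\dv_g=0 .
\end{equation}
In particular, $K$ is constant if $\rho\le2$.
\end{lemma}

\begin{proof}
Apply $P$ to the first equation in \eqref{eq:tau} and use \eqref{eq:comm} with $j=3$:
\[
P^*P\tau+3K\tau=PP^*\tau=(\rho^2-K)\tau-(PK)\sigma .
\]
Taking the Hermitian product with $\tau$ and integrating, we obtain
\[
\int_{\sph^2}\Big(|P\tau|^2+(4K-\rho^2)|\tau|^2+(PK)(\sigma_1\bar\tau_1+\sigma_2\bar\tau_2)\Big)\dv_g=0 .
\]
By \eqref{eq:tau} and \eqref{eq:geom} we have $\sigma_1\bar\tau_1+\sigma_2\bar\tau_2=\overline{Pf}=\rho^{-1}\overline{PK}$, which proves \eqref{eq:identity}. If $\rho\le2$, all three terms in \eqref{eq:identity} are non-negative because $K\ge1$. Hence $\nabla K=0$.
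\end{proof}

\section{Local behavior around the origin}\label{sec:local}

The first assertion of the following lemma is contained in the comparison theorem of \cite{QSW}, which follows the scheme of \cite{LWX}. We give the argument because we also need it one weight at a time.

\begin{lemma}\label{lem:comparison}
Let $g$ be a conformal metric with $K>1$ on a dense set, and let $m\ge1$ be an integer. Then $\D_g$ has at most $m(m-1)$ eigenvalues in $(0,m]$. If $g$ is axially symmetric and $k\in\{\frac12,\dots,m-\frac12\}$, the restriction of $\D_g$ to spinors of weight $k$ has at most $m-k-\frac12$ eigenvalues in $(0,m]$.
\end{lemma}

\begin{proof}
For odd $j\ge1$ let $n_j(\lambda)$ be the number of eigenvalues of $PP^*$ on $\Gamma(L^j)$ which do not exceed $\lambda$. If $\eta\neq0$ lies in the span of the corresponding eigensections, then \eqref{eq:comm} gives
\[
\|P\eta\|_{L^2}^2=\|P^*\eta\|_{L^2}^2-j\int_{\sph^2}K|\eta|^2\dv_g<(\lambda-j)\|\eta\|_{L^2}^2 .
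\]
Hence $n_j(j)=0$. The non-zero eigenvalues of $P^*P$ on $\Gamma(L^j)$ agree, with multiplicities, with those of $PP^*$ on $\Gamma(L^{j+2})$. So the min-max principle also yields
\[
n_j(\lambda)\le\dim\ker P|_{\Gamma(L^j)}+n_{j+2}(\lambda-j).
\]
Since $m^2=1+3+\dots+(2m-1)$, iteration gives
\[
n_1(m^2)\le\sum_{j\text{ odd},\ 1\le j\le 2m-3}\dim\ker P|_{\Gamma(L^j)}=m(m-1).
\]
For $\lambda>0$ the map $(\alpha,\beta)\mapsto\alpha$ is an isomorphism from $\ker(\D_g-\lambda)$ onto $\ker(PP^*-\lambda^2)\subset\Gamma(L)$. This proves the first claim.

In the symmetric case each step can be restricted to sections of weight $k$. The sum then counts the odd $j$ with $2k\le j\le2m-3$, and there are $m-k-\frac12$ of them.
\end{proof}

\begin{lemma}\label{lem:direction}
For every integer $m\ge2$ there is $\delta_m>0$ such that \eqref{EL} has no solution with $\psi\not\equiv0$, $\|u\|_{H^1}<\delta_m$ and $m-\frac12\le\rho\le m$.
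\end{lemma}

\begin{proof}
The operator $\G_0=\D^{-1}$ has $2+4+\dots+2(m-1)=m(m-1)$ eigenvalues larger than $(m-\frac12)^{-1}$. By Lemma \ref{lem:G}, $\G_u$ has at least as many if $\|u\|_{H^1}$ is small. For a solution as in the statement, $\D_{g_u}$ would thus have at least $m(m-1)$ eigenvalues in $(0,m-\frac12)$, and the further eigenvalue $\rho\in[m-\frac12,m]$. This contradicts Lemma \ref{lem:comparison}.
\end{proof}

\section{Global branches of axially symmetric solutions}\label{sec:axial}

Fix $k\in\{\frac12,\frac32,\dots\}$. In the coordinate $\zeta=t+i\theta$ we look for solutions of \eqref{eq:geom} of the form
\[
g=e^{2w(t)}|\dd\zeta|^2,\qquad \phi=\sqrt s\,e^{-\frac12w(t)}e^{-ik\theta}\big(a(t),b(t)\big),
\]
with $a,b$ real and $s\ge0$. By \eqref{eq:Dirac} and $K=-e^{-2w}w''$, this leads to
\begin{gather}
-w''=e^{2w}+s\rho e^w(a^2+b^2),\label{eq:w}\\
a'=ka-\rho e^wb,\qquad b'=-kb+\rho e^wa.\label{eq:ab}
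\end{gather}
We shoot from the pole $t=-\infty$, with $(s,\rho)\in[0,\infty)\times(0,\infty)$ as parameters. Put $r=e^t$, $w=t+W(r)$ and $(a,b)=r^k(A(r),B(r))$. Then \eqref{eq:w}--\eqref{eq:ab} follow by differentiation from
\begin{equation}\label{eq:Volterra}
\begin{split}
W(r)&=\ln2-\int_0^r x\ln\frac rx\,\Big(e^{2W}+s\rho x^{2k-1}e^W(A^2+B^2)\Big)\dd x,\\
A(r)&=1-\rho\int_0^re^WB\dd x,\qquad B(r)=\rho\int_0^r\Big(\frac xr\Big)^{2k}e^WA\dd x .
\end{split}
\end{equation}
The kernels are bounded and $2k-1\ge0$. So for small $r_0$, locally uniformly in $(s,\rho)$, the right-hand side is a contraction of the closed unit ball around $(\ln2,1,0)$ in $C([0,r_0])^3$. Its fixed point gives a solution of \eqref{eq:w}--\eqref{eq:ab} near $t=-\infty$, with $w'(-\infty)=1$.

As long as this solution exists, $w$ is strictly concave, $e^w\le2e^t$, and $(a^2+b^2)'\le2k(a^2+b^2)$. Thus $a$, $b$ and $w''$ stay bounded on bounded intervals, and the solution is global. The functions $W,A,B$ depend continuously on $(s,\rho)$, uniformly for $r$ in bounded subsets of $[0,\infty)$.

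If $w'\ge0$ held everywhere, we would have $w''\le-e^{2w(0)}$ for $t\ge0$, which is absurd. So $w'$ has exactly one zero $T=T(s,\rho)$. It depends continuously on the parameters because $w''<0$.

The vector $(a,b)$ never vanishes. Write it as $R(\cos\omega,\sin\omega)$, with $R>0$, $\omega$ continuous and $\omega(-\infty)=0$. Then
\begin{equation}\label{eq:polar}
\omega'=\rho e^w-k\sin2\omega,\qquad (\ln R)'=k\cos2\omega ,
\end{equation}
and \eqref{eq:Volterra} gives
\begin{equation}\label{eq:asym}
e^{-t}\omega\to\frac{2\rho}{2k+1},\qquad e^{-kt}R\to1\qquad\text{as }t\to-\infty.
\end{equation}
Since $\omega'>0$ wherever $\omega=0$, the angle $\omega$ stays positive. While $\omega\le\frac\pi2$ we have $\omega'\le2\rho e^t$. Therefore
\begin{equation}\label{eq:small}
0<\omega(t)\le2\rho e^t\qquad\text{whenever }2\rho e^t\le\frac\pi2 .
\end{equation}
We define the continuous shooting function and its target values by
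\[
\Omega(s,\rho)=\omega(T(s,\rho)),\qquad \Omega_n=\frac\pi4+\frac{n\pi}2\quad(n=0,1,2,\dots).
\]
To move the maximum of $w$ to the equator, we set
\begin{equation}\label{eq:sol}
u=w(t+T)+\ln\cosh t,\qquad \xi=\sqrt{\cosh t}\;e^{-ik\theta}\big(a(t+T),b(t+T)\big),\qquad\psi=\sqrt s\,\xi .
\end{equation}

\begin{lemma}\label{lem:reflection}
If $\Omega(s,\rho)=\Omega_n$, then $w(2T-t)=w(t)$, and the pair $(u,\psi)$ in \eqref{eq:sol} extends to a smooth solution of \eqref{EL} on $\sph^2$. On the set $\{\Omega=\Omega_n\}$, this solution depends continuously on $(s,\rho)$ in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
We have $w'(T)=0$ and $b(T)=\epsilon a(T)$, where $\epsilon=(-1)^n$. The triple $(w,\epsilon b,\epsilon a)(2T-t)$ solves \eqref{eq:w}--\eqref{eq:ab} and has the same Cauchy data at $T$ as $(w,a,b)(t)$. So the two coincide.

Away from the poles, $(u,\psi)$ solves \eqref{EL} and $\D\xi=\rho e^u\xi$. In the coordinate $z=re^{i\theta}$ and its frame,
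\begin{equation}\label{eq:pole}
u=W(e^Tr)+T+\ln\frac{1+r^2}2,\qquad
\xi=e^{kT}\sqrt{\frac{1+r^2}{2}}\;\bar z^{\,k-\frac12}\big(A(e^Tr),\,e^{-i\theta}B(e^Tr)\big).
\end{equation}
As $B(0)=0$, both are continuous at $z=0$. By the reflection symmetry they are continuous at $z=\infty$ too. Isolated singularities are removable for bounded solutions of the Poisson and Cauchy--Riemann equations with bounded right-hand side. Hence the equations hold weakly on $\sph^2$, and $u,\xi$ are smooth by elliptic regularity.

By \eqref{eq:pole} and the symmetry, $(u,\psi)$ depends continuously on the parameters in $C^0$. Elliptic estimates improve this to $C^\infty$.
\end{proof}

The integer $n$ has a spectral meaning. Keep the function $w$ fixed, and let $(a_\lambda,b_\lambda)$ and $\omega_\lambda$ be obtained by replacing $\rho$ with $\lambda>0$ in the second line of \eqref{eq:Volterra} only. Formulas \eqref{eq:ab} and \eqref{eq:polar}--\eqref{eq:small} then hold with $\lambda$ in place of $\rho$.

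\begin{lemma}\label{lem:Sturm}
Suppose that $w(2T-t)=w(t)$ and that the function $u$ in \eqref{eq:sol} is smooth on $\sph^2$. Then $\omega_\lambda(T)$ is strictly increasing in $\lambda$. It equals $\Omega_n$ exactly when $\lambda$ is the $(n+1)$-th positive eigenvalue of $\D_{g_u}$ on spinors of weight $k$.
\end{lemma}

\begin{proof}
Let $\tilde\lambda>\lambda$. By \eqref{eq:asym}, $\omega_{\tilde\lambda}-\omega_\lambda$ is positive near $-\infty$. At a first zero its derivative would be $(\tilde\lambda-\lambda)e^w>0$, which is impossible. So $\omega_\lambda(T)$ is strictly increasing. It is continuous, and by \eqref{eq:small} it tends to $0$ as $\lambda\to0$. It remains to show that the positive eigenvalues of weight $k$ are simple and are characterized by $b_\lambda(T)=\pm a_\lambda(T)$.

If this condition holds, the proof of Lemma \ref{lem:reflection} gives a smooth spinor $\xi\ne0$ of weight $k$ with $\D\xi=\lambda e^u\xi$. So $\lambda$ is an eigenvalue.

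Conversely, an eigenspinor of weight $k$ gives a non-zero complex solution of the linear system which tends to zero as $t\to\pm\infty$. The system is trace-free, so Wronskians are constant, and any two solutions tending to zero at $-\infty$ are proportional. This proves simplicity, and shows that $(a_\lambda,b_\lambda)\to0$ at $+\infty$. The reflected solution $(b_\lambda,a_\lambda)(2T-t)$ is then a multiple of $(a_\lambda,b_\lambda)(t)$. Evaluating at $T$ we find $b_\lambda(T)=\pm a_\lambda(T)$.
\end{proof}

\begin{lemma}\label{lem:sides}
Let $m=n+k+\frac12$.
\begin{enumerate}
\item $\Omega(0,\rho)-\Omega_n$ has the sign of $\rho-m$, and vanishes exactly for $\rho=m$.
\item If $s>0$ and $\Omega(s,\rho)=\Omega_n$, then $\rho>m$. If moreover $m\ge2$, the solution \eqref{eq:sol} is non-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=0$ we have $w=-\ln\cosh t$, $T=0$ and $u=0$, whatever $\rho$ is. The positive eigenvalues of $\D$ of weight $k$ are $k+\frac12,k+\frac32,\dots$, and the $(n+1)$-th is $m$. So (1) follows from Lemma \ref{lem:Sturm}.

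In the situation of (2), Lemmas \ref{lem:reflection} and \ref{lem:Sturm} show that $\D_{g_u}$ has $n+1$ eigenvalues of weight $k$ in $(0,\rho]$. By Lemma \ref{lem:comparison} it has at most $n$ in $(0,m]$. Hence $\rho>m$.

Suppose that the solution is trivial. By Lemma \ref{lem:trivial}, $\psi$ has no zeros and $\rho$ is the lowest positive eigenvalue of $\D_{g_u}$. The first property and \eqref{eq:pole} give $k=\frac12$, and the second gives $n=0$. Thus $m=1$.
\end{proof}

For large $s$ the function $w$ reaches its maximum before the spinor has had time to turn. This gives the a priori bound that we need.

\begin{lemma}\label{lem:apriori}
There is a constant $C_k$ such that, if $\rho\ge1$ and $\Omega(s,\rho)\ge\frac\pi4$, then $s\le C_k\rho^{2k}$.
\end{lemma}

\begin{proof}
We may assume $s>0$. Define $t_1$ by $e^{t_1}=1/(4\rho)$. By \eqref{eq:small}, $0<\omega\le2\rho e^t\le\frac12<\frac\pi4$ on $(-\infty,t_1]$. Hence $T>t_1$, and $0<w'<1$ on this interval. All estimates below are for $t\le t_1$.

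Let $y=s\rho e^wR^2$. By \eqref{eq:w},
\begin{equation}\label{eq:mass}
\int_{-\infty}^{t}(e^{2w}+y)=1-w'(t)\le1 .
\end{equation}
Since $(\ln y)'=w'+2k\cos2\omega\ge\cos1>\frac12$, we have
\[
\int_{-\infty}^ty\le e^{\frac12(t-t_1)}\int_{-\infty}^{t_1}y\le e^{\frac12(t-t_1)}.
\]
Together with $e^w\le2e^t$ this gives $1-w'(t)\le2e^{2t}+e^{(t-t_1)/2}$. Integrating once more,
\[
t+\ln2-w(t)\le e^{2t_1}+2\le3 .
\]
Next, $(\ln R-kt)'=-2k\sin^2\omega\ge-8k\rho^2e^{2t}$, so that $\ln R\ge kt-\frac k4$. Inserting these lower bounds for $w$ and $R$ in \eqref{eq:mass}, we get
\[
1\ge\int_{-\infty}^{t_1}y\ge 2s\rho\,e^{-3-\frac k2}\,\frac{(4\rho)^{-2k-1}}{2k+1},
\]
which is the claim.
\end{proof}

To obtain connected sets we use Browder's theorem \cite{Br} in the following form. If $I,J$ are compact intervals and $\Psi\colon I\times J\to I$ is continuous, then $\{(s,\rho):\Psi(s,\rho)=s\}$ has a connected subset which projects onto $J$.

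\begin{proof}[Proof of Theorem \ref{thm:branches}]
Given $m$ and $k$, let $n=m-k-\frac12$ and $Z=\{\Omega=\Omega_n\}$. By Lemma \ref{lem:sides}, $Z$ contains $(0,m)$, and all its other points satisfy $s>0$ and $\rho>m$.

Fix $\rho_1>m$ and $s_1>C_k\rho_1^{2k}$. On the rectangle $[0,s_1]\times[m,\rho_1]$, Lemmas \ref{lem:sides} and \ref{lem:apriori} give $\Omega\ge\Omega_n$ for $s=0$ and $\Omega<\Omega_n$ for $s=s_1$. Hence the points of $Z$ in the rectangle are exactly the solutions of $\Psi(s,\rho)=s$, where
\[
\Psi(s,\rho)=\min\big\{s_1,\max\{0,\,s+\Omega(s,\rho)-\Omega_n\}\big\}.
\]
So $Z$ has a connected subset projecting onto $[m,\rho_1]$. This subset must contain $(0,m)$, the only point of $Z$ with $\rho=m$. As $\rho_1$ is arbitrary, the component of $(0,m)$ in $Z$ projects onto $[m,\infty)$. Let $\mathcal C_{m,k}$ be its image under the map $(s,\rho)\mapsto(u,\psi;\rho)$ given by \eqref{eq:sol}. By Lemmas \ref{lem:reflection} and \ref{lem:sides}, this set is connected and has property (1).

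For (2), take two non-trivial solutions of this kind with the same $\rho$, and suppose that their metrics $g_u$ and $g_{\tilde u}$ are isometric. The curvatures are not constant, so the identity component of each isometry group is the circle of rotations about the axis. An isometry between the two metrics therefore preserves the pair of poles. Being conformal, it has the form $(t,\theta)\mapsto(\pm t+c,\pm\theta+c')$. Both cylindrical conformal factors are even and have their only maximum at $t=0$. Thus $c=0$ and $u=\tilde u$.

Now $u$ and $\rho$ determine the label. Indeed, by \eqref{eq:pole} the function $K-1=\rho e^{-u}|\psi|^2$ vanishes at the poles to order exactly $2k-1$, and then $n$ is determined by Lemma \ref{lem:Sturm}. This proves (2). The last assertion of the theorem is Lemma \ref{lem:direction}.
\end{proof}

\section{Solutions with octahedral symmetry}\label{sec:oct}

In this section $\fint$ denotes the average over $(\sph^2,g_0)$. Let $\Oct\subset\SO(3)$ be the rotation group of the cube, and $\widetilde\Oct$ its preimage in $\SU(2)$. The group $\Oct$ is isomorphic to the symmetric group on four letters. It therefore has two homomorphisms $\varepsilon\colon\Oct\to\{\pm1\}$: the trivial one, and the sign, which is $-1$ on quarter-turns. For each of them consider the real Hilbert space
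\[
X_\varepsilon=\big\{\chi\in L^2(S):\ \gamma_*\chi=\varepsilon(\gamma)\,\chi\gamma\ \text{ for all }\gamma\in\widetilde\Oct\big\}.
\]
Here $\chi\gamma$ refers to the fiberwise action of $\SU(2)$ from Section \ref{sec:prelim}. The pointwise product $\langle\chi,\chi'\rangle$ of two elements of $X_\varepsilon$ is an $\Oct$-invariant function, and $\G_u$ preserves $X_\varepsilon$ if $u$ is $\Oct$-invariant. Put $V_\varepsilon^N=X_\varepsilon\cap(E_1\oplus\dots\oplus E_N)$. We show in the appendix that
\begin{equation}\label{eq:dim}
\dim_\R V^N_1+\dim_\R V^N_{\sgn}\ge\frac{N(N+1)}6 .
\end{equation}

Let $H$ be the space of $\Oct$-invariant functions in $H^1(\sph^2)$ with zero average. For $v\in H$ the center of mass of $e^{2v}$ is fixed by $\Oct$, so it is the origin. The sharp form of Aubin's inequality \cite{Au}, due to Gui and Moradifam \cite{GM}, then states that
\begin{equation}\label{eq:GM}
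\ln\fint e^{2v}\le\frac12\fint|\nabla v|^2 .
\end{equation}
Let $\Sigma_\varepsilon=\{\chi\in X_\varepsilon:\fint|\chi|^2=1\}$. For $(v,\chi)\in H\times\Sigma_\varepsilon$ set
\[
\hat v=v-\frac12\ln\fint e^{2v},\qquad \mu=\mu(v,\chi)=\fint\langle\G_{\hat v}\chi,\chi\rangle ,
\]
and define
\[
\Phi(v,\chi)=\fint|\nabla v|^2-\ln\fint e^{2v}-F(\mu),\qquad
F(\mu)=\begin{cases}2\ln(\rho\mu)+(\rho\mu)^{-2}-1&\text{if }\rho\mu>1,\\0&\text{if }\rho\mu\le1.\end{cases}
\]
The function $F$ is non-decreasing and of class $C^1$. For $\rho\mu>1$ it is positive, and
\[
F'(\mu)=\frac{2\kappa}\mu,\qquad\text{where }\kappa=1-(\rho\mu)^{-2}>0.
\]
By Lemma \ref{lem:G}, $\Phi$ is of class $C^1$. It is even in $\chi$. For $h\in H$ and $\eta\in T_\chi\Sigma_\varepsilon$, the variation of $\hat v$ is $h-\fint e^{2\hat v}h$, and so the variation of $\mu$ is
\[
\fint\big(\langle\G_{\hat v}\chi,\chi\rangle-\mu e^{2\hat v}\big)h+2\fint\langle\G_{\hat v}\chi,\eta\rangle.
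\]
Hence $\dd\Phi[h,\eta]=2\fint Y_1h-2\fint\langle Y_2,\eta\rangle$, with
\begin{equation}\label{eq:grad}
\begin{split}
Y_1&=-\Delta v+1-e^{2\hat v}-\tfrac12F'(\mu)\big(\langle\G_{\hat v}\chi,\chi\rangle-\mu e^{2\hat v}\big),\\
Y_2&=F'(\mu)\,(\G_{\hat v}\chi-\mu\chi).
\end{split}
\end{equation}
The distribution $Y_1$ is $\Oct$-invariant with zero average, and $Y_2\in T_\chi\Sigma_\varepsilon$. Therefore $\|\dd\Phi\|$ is comparable to $\|Y_1\|_{H^{-1}}+\|Y_2\|_{L^2}$.

\begin{lemma}\label{lem:crit}
Let $(v,\chi)$ be a critical point of $\Phi$ with $\Phi(v,\chi)<0$. Then $\rho\mu>1$, and
\begin{equation}\label{eq:dual}
u=\hat v-\ln(\rho\mu),\qquad\psi=\sqrt{\kappa\mu}\;e^{-\frac12\hat v}\chi
\end{equation}
is a solution of \eqref{EL} with $\psi\not\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{eq:GM}, $F(\mu)\ge-\Phi(v,\chi)>0$, so $\rho\mu>1$. The equation $Y_2=0$ gives $\G_{\hat v}\chi=\mu\chi$. This means that $\psi\in W^{1,3/2}\subset H^{\frac12}$ and $\D\psi=\mu^{-1}e^{\hat v}\psi=\rho e^u\psi$. The equation $Y_1=0$ becomes
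\[
-\Delta u+1=(1-\kappa)e^{2\hat v}+\kappa|\chi|^2=e^{2u}+\rho e^u|\psi|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:PS}
The functional $\Phi$ is bounded from below and satisfies the Palais--Smale condition at every level $c<0$.
\end{lemma}

\begin{proof}
By the embedding $L^{4/3}\subset H^{-\frac12}$, H\"older's inequality and $\fint e^{2\hat v}=1$,
\[
|\mu|\le C\|e^{\frac12\hat v}\chi\|^2_{L^{4/3}}\le C\|e^{\frac12\hat v}\|_{L^4}^2\|\chi\|_{L^2}^2=C' .
\]
With \eqref{eq:GM} this gives $\Phi\ge\frac12\fint|\nabla v|^2-F(C')$.

Let $(v_l,\chi_l)$ be a Palais--Smale sequence at level $c<0$. It is bounded by the last inequality, so along a subsequence $v_l\rightharpoonup v$, $\hat v_l\rightharpoonup\hat v$ and $\chi_l\rightharpoonup\chi$. By Lemma \ref{lem:G}, $\G_{\hat v_l}\chi_l$ converges strongly in $L^4$. Thus $\mu_l=\mu(v_l,\chi_l)$ has a limit $\mu_\infty$, and $F(\mu_\infty)\ge-c>0$ by \eqref{eq:GM}. In particular $\mu_\infty>0$ and $F'(\mu_\infty)>0$.

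Since $Y_2\to0$, it follows that $\chi_l$ converges strongly in $L^2$. Then all terms of $Y_1$ other than $-\Delta v_l$ converge in $L^{4/3}\subset H^{-1}$. Since $Y_1\to0$, the sequence $v_l$ converges strongly in $H^1$.
\end{proof}

\begin{lemma}\label{lem:LS}
If $\rho>N$, there are at least $\frac16N(N+1)$ different $\Oct$-invariant functions $u$ such that $(u,\psi)$ solves \eqref{EL} for some $\psi\not\equiv0$.
\end{lemma}

\begin{proof}
We use the Lusternik--Schnirelmann theorem \cite{Pa}, \cite[Chapter 9]{AM} in the following form. Let a $C^1$ functional on a complete smooth Hilbert manifold be bounded from below and satisfy the Palais--Smale condition at negative levels. If it is negative on a compact set of category at least $d$ in the manifold, then it has at least $d$ critical points at negative levels.

We apply this to $\Phi$ on $H\times(\Sigma_\varepsilon/\{\pm1\})$. For $\chi\in V^N_\varepsilon\cap\Sigma_\varepsilon$ we have $\mu(0,\chi)\ge1/N>1/\rho$, so $\Phi(0,\chi)<0$. These points form a linearly embedded real projective space, whose category is $\dim_\R V^N_\varepsilon$. Taking both values of $\varepsilon$ and using \eqref{eq:dim}, we get at least $\frac16N(N+1)$ triples $(\varepsilon,v,\pm\chi)$. Each gives a solution by Lemma \ref{lem:crit}.

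Suppose that $(\varepsilon,v,\pm\chi)$ and $(\varepsilon',v',\pm\chi')$ give the same $u$. Then $v=u-\fint u=v'$. By \eqref{eq:dual}, $\chi$ is the normalization of $e^{u/2}\psi$ in $L^2$. So Lemma \ref{lem:unique} gives $\chi'=\chi q$ for some $q\in\SU(2)$. Computing $\gamma_*\chi'$ in two ways, and using that the fiberwise action is free, we obtain
\[
\varepsilon(\gamma)\,q^{-1}\gamma q=\varepsilon'(\gamma)\,\gamma\qquad\text{for all }\gamma\in\widetilde\Oct .
\]
A lift of a quarter-turn has trace $\pm\sqrt2\neq0$, so $\varepsilon=\varepsilon'$. Then $q$ commutes with the non-abelian group $\widetilde\Oct$, which forces $q=\pm1$. Thus the two triples coincide.
\end{proof}

\begin{lemma}\label{lem:isom}
Let $u,\tilde u$ be smooth, non-constant and $\Oct$-invariant. Then the group of orientation-preserving isometries of $g_u$ is $\Oct$. If $g_u$ and $g_{\tilde u}$ are isometric, then $\tilde u(x)\equiv u(x)$ or $\tilde u(x)\equiv u(-x)$.
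\end{lemma}

\begin{proof}
Conformal maps of $\sph^2$ extend to isometries of the hyperbolic unit ball, and those which fix its center are the orthogonal maps. The center is the only fixed point of $\Oct$. The group of orientation-preserving isometries of $g_u$ is compact, so it fixes a point of the ball. As it contains $\Oct$, this point is the center. The group is therefore a closed subgroup of $\SO(3)$, and a proper one because $u$ is not constant. Since $\Oct$ is maximal among the proper closed subgroups of $\SO(3)$, the group equals $\Oct$.

An isometry between $g_u$ and $g_{\tilde u}$ consequently normalizes $\Oct$. So it fixes the center, and lies in the normalizer of $\Oct$ in $\mathrm O(3)$, which is $\Oct\times\{\pm\mathrm{Id}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Lemmas \ref{lem:identity} and \ref{lem:trivial}.

Let $\rho>N\ge2$. By Theorem \ref{thm:branches}, each set $\mathcal C_{m,k}$ with $2\le m\le N$ contains a non-trivial solution with parameter $\rho$, and these solutions are geometrically distinct. Their number is $2+3+\dots+N=\frac12(N-1)(N+2)$. This proves (2). The case $N=2$, together with (1), gives the threshold.

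For (3), consider the functions $u$ of Lemma \ref{lem:LS}. At most one of them is constant, because a constant one must equal $-\ln\rho$ by Lemma \ref{lem:trivial}. By Lemma \ref{lem:isom} the others have orientation-preserving isometry group $\Oct$. Hence they are non-trivial and geometrically distinct from the solutions in (2). The same lemma shows that each isometry class contains at most two of them. The number of classes is therefore at least
\[
\frac12\Big(\frac{N(N+1)}6-1\Big)=\frac{(N-2)(N+3)}{12}.\qedhere
\]
\end{proof}

\section{Appendix: invariant eigenspinors}

Here we prove \eqref{eq:dim}. The formula $\chi\mapsto(\gamma_*\chi)\gamma^{-1}$ defines a real representation of $\SU(2)$ on $E_m$. The element $-1$ acts trivially, so this is a representation of $\SO(3)$. The space $E_m\cap X_\varepsilon$ is the subspace on which $\Oct$ acts by the character $\varepsilon$.

Let $\gamma$ have eigenvalues $e^{\pm i\nu/2}$, so that it covers a rotation by the angle $\nu$. To compute the trace we may assume that $\gamma$ is diagonal. Its fiberwise action on $(\alpha,\beta)$ is then multiplication by one of the complex numbers $e^{\pm i\nu/2}$. The complex trace of $\gamma_*$ on $E_m$ is $\sin(m\nu)/\sin(\nu/2)$. So the real trace of our representation is
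\[
\operatorname{tr}_m(\nu)=2\cos\frac\nu2\;\frac{\sin(m\nu)}{\sin(\nu/2)} .
\]
Thus $\operatorname{tr}_m(0)=4m$, $\operatorname{tr}_m(\pi)=0$ and $\operatorname{tr}_m(2\pi/3)=c_m$, where $c_m=1,-1,0$ for $m\equiv1,2,0\pmod 3$ respectively.

The kernel of $\sgn$ consists of the identity, three half-turns and eight rotations by $2\pi/3$. By the orthogonality relations,
\[
\dim_\R(E_m\cap X_1)+\dim_\R(E_m\cap X_{\sgn})
=\frac1{24}\sum_{\gamma\in\Oct}(1+\sgn\gamma)\operatorname{tr}_m(\nu_\gamma)
=\frac{4m+8c_m}{12}=\frac{m+2c_m}3 .
\]
Summing over $m\le N$ and using $c_1+\dots+c_N\ge0$, we obtain \eqref{eq:dim}.

\end{document}
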